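\documentclass[onecolumn]{IEEEtran}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}{Construction}
\newtheorem{example}{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ms}[1]{\{\{#1\}\}}

\title{PIR Codes with Asymptotically Optimal Redundancy}
\author{Claude}
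\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-PIR code stores $n$ information symbols so that each of them can be recovered from $k$ disjoint sets of code symbols. For $k\geq 3$, a binary linear $k$-PIR code needs about $\sqrt{2n}$ redundant symbols. This bound was known to be attained for $k=3$ and $k=4$. For larger $k$, the published constructions exceed it by a factor polynomial in $k$.

We show that the bound is tight, including its leading constant, for all $3\leq k\leq n^{1/20-\eps}$. In this range we construct explicit systematic linear $k$-PIR codes with redundancy $(1+o(1))\sqrt{2n}$ over every finite field. The same construction gives asymptotically optimal codes with disjoint repair groups, and it separates linear PIR codes from linear batch codes by a polynomial factor. For fixed $k$, the same redundancy is achieved by PIR array codes with only $m=n^{1/2+\eps}$ buckets, whereas systematic batch array codes with $k\geq 4$ need redundancy at least $n/\sqrt m$.
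\end{abstract}

\section{Introduction}

Private information retrieval (PIR) codes were introduced by Fazeli, Vardy and Yaakobi \cite{FVY15} to reduce the storage used by multi-server PIR protocols. A \emph{$k$-PIR code} is a linear code that encodes $n$ information symbols into $N$ code symbols, in such a way that each information symbol has $k$ pairwise disjoint recovery sets. With such a code, a linear $k$-server protocol can be run with storage overhead $N/n$ instead of $k$. The basic problem is to determine $r_P(n,k)$, the least possible \emph{redundancy} $N-n$.

Two stronger requirements have been studied alongside this one. A code has the \emph{$t$-disjoint repair group property} ($t$-DRGP) if every code symbol can be recovered from $t$ disjoint sets of other code symbols. Linear codes of this kind are the classical one-step majority-logic decodable codes \cite{Mas63}, also called all-symbol PIR codes \cite{BGNY26}. A \emph{$k$-batch code}, defined by Ishai et al.\ \cite{IKOS04}, provides disjoint recovery sets for any multiset of $k$ requested information symbols. We write $r_B(n,k)$ for the least redundancy of a linear $k$-batch code.

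Rao and Vardy \cite{RV16} and Wootters \cite{Woo16} proved that for $k\geq3$ a $k$-PIR code has redundancy at least $\sqrt{2n}-O(1)$, for binary and for systematic codes respectively (see also \cite{KVW22}). This is tight for $k=3,4$. On the other side, Steiner systems give redundancy $(1+o(1))\sqrt{(k-1)(k-2)n}$ for fixed $k$ \cite{FVY15}, and redundancy $O(k\sqrt n)$ is achievable for growing $k$ \cite{FVY15,AY19}. A series of works on lifted codes reduced the dependence on $k$ \cite{FGW17,LW21,HKLW20,HPPVY21}. For $k\leq\sqrt n$, the best of these bounds is $O(k^{0.585}\sqrt n)$, obtained by Li and Wootters \cite{LW21} over large alphabets. It remained open whether any such factor is needed. Alrabiah and Guruswami \cite{AG21} considered it likely that codes with the $t$-DRGP need redundancy $c(t)\sqrt N$ for some growing function $c(t)$. For batch codes the analogous statement is true: a systematic linear $k$-batch code with $k\geq3$ has redundancy $\Omega(\sqrt{Nk})$ \cite{LW21batch}.

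In the array versions of these codes, the code symbols are stored in $m$ buckets, and different recovery sets must use different buckets. Kong, Wang and Zhang \cite{KWZ24} studied the minimum lengths $N_P(n,k,m)$ of PIR array codes and $N_B(n,k,m)$ of batch array codes (BACs). They proved that
\begin{equation}\label{eq:KWZ}
N_B(n,k,m)\geq N_P(n,k,m)\geq \frac{mn}{m-k+1},
\end{equation}
and showed that the two lengths are equal when $m=k+1$ and $k\mid n$. At high rate, they constructed systematic BACs with $m=\Theta(\sqrt n)$ and redundancy $O(k^{3/2}n^{3/4}\log n)$. Their lower bounds all come from the PIR requirement, and so do not distinguish the two kinds of codes.

A small example shows why the redundancy appears to have to grow with $k$.

\begin{example}\label{ex:graph}
Place an information symbol on each edge of the complete graph $K_4$, and store at each vertex the sum over the incident edges:
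\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$\pi_1$&$\pi_2$&$\pi_3$&$\pi_4$\\ \hline
$x_{12}+x_{13}+x_{14}$&$x_{12}+x_{23}+x_{24}$&$x_{13}+x_{23}+x_{34}$&$x_{14}+x_{24}+x_{34}$\\ \hline
\end{tabular}
\end{center}
Three users can obtain $x_{12}$ from disjoint sets: directly, as $\pi_1-x_{13}-x_{14}$, and as $\pi_2-x_{23}-x_{24}$. On $K_r$ this gives a $3$-PIR code with $n=\binom r2$, so $r\approx\sqrt{2n}$.

To serve $k$ users in the same way, each information symbol must appear in $k-1$ sums, any two of which have no other symbol in common. A pair of sums can then serve only one symbol. Hence $n\binom{k-1}{2}\leq\binom r2$, and $r=\Omega(k\sqrt n)$.
\end{example}

We keep the graph code of Example \ref{ex:graph}, delete a vanishing fraction of its edges, and add only $o(\sqrt n)$ new sums. Each user starts from one new sum that contains the requested edge. Because the new sums are so few, those of different users also share other edges. We remove these collisions by subtracting vertex sums, in two rounds. In the first round, one of the two colliding users subtracts the sum at one end of the shared edge. This creates new collisions, which the other user removes in the second round by subtracting the sums at their opposite ends. In a complete graph the second round would create yet more collisions. In our graph, the edges on which they would occur are among the deleted ones. This is arranged using the nearly complete graphs of Alon, Moitra and Sudakov \cite{AMS12}, which decompose into large induced matchings.

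Our results are the following, where $\eps>0$ is any small constant.

\begin{itemize}
\item For all $3\leq k\leq n^{1/20-\eps}$ and every finite field, we construct systematic $k$-PIR codes with redundancy at most $\sqrt{2n}+n^{1/2-\delta}$, where $\delta=\delta(\eps)>0$ (Theorem \ref{thm:main}). In particular, for binary codes,
$$r_P(n,k)=(1+o(1))\sqrt{2n}\qquad\text{for all }3\leq k\leq n^{1/20-\eps}.$$
The same asymptotics hold for the $(k-1)$-DRGP, so no lower bound $c(t)\sqrt N$ with $c(t)>\sqrt2$ is valid for any fixed $t$. It also follows that $r_B(n,k)/r_P(n,k)=\Omega(\sqrt k)$ in this range (Corollary \ref{cor:main}).

\item For fixed $k\geq3$ and $n^{1/2+\eps}\leq m\leq n$, we construct systematic PIR array codes with redundancy $(1+o(1))\sqrt{2n}$ (Theorem \ref{thm:array}). By \eqref{eq:KWZ}, the exponent $1/2$ in the number of buckets cannot be lowered. In contrast, we show that a systematic BAC with $k\geq4$ has redundancy at least $n/\sqrt m$ (Theorem \ref{thm:BAC}). For array codes, therefore, a polynomial separation occurs already with four requests.
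\end{itemize}

Section \ref{sec:prelim} fixes the definitions and collects three lemmas. Section \ref{sec:lower} contains the lower bounds, and Section \ref{sec:constructions} the two constructions. Section \ref{sec:conclusion} lists open questions.

\section{Notations and preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, $\ms{i_1,\dots,i_k}$ for a multiset, $\one_S$ for the indicator function of a set $S$, and $\|\cdot\|$ for the Euclidean norm.

All codes are linear over a finite field $\F_q$. A code is given by a generator matrix $\bG\in\F_q^{n\times N}$ of rank $n$, and it encodes $\bx\in\F_q^n$ as $\bx\bG$. Let $\be_i\in\F_q^n$ and $\bu_i\in\F_q^N$ denote the unit column vectors. The code is \emph{systematic} if, after renumbering the coordinates, $\bG\bu_i=\be_i$ for all $i\in[n]$. A set $R\subseteq[N]$ is a \emph{recovery set} for $x_i$ if $\bG\bv=\be_i$ for some $\bv$ supported on $R$.

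\begin{definition}[PIR array codes and BACs]\label{def:array}
Let the $N$ coordinates of a code be partitioned into $m$ nonempty buckets. The code is an $(n,N,k,m)$-BAC if, for every multiset $\ms{i_1,\dots,i_k}$ over $[n]$, there are recovery sets for $x_{i_1},\dots,x_{i_k}$, no two of which meet the same bucket. It is an $(n,N,k,m)$-PIR array code if this holds whenever $i_1=\dots=i_k$. When $m=N$, these are $k$-batch codes and $k$-PIR codes.
\end{definition}

This agrees with the definitions in \cite{KWZ24}, where each bucket returns its own part of the sum $\bx\bG\bv$. Splitting a bucket preserves both properties, so $r_P(n,k)=\min_m N_P(n,k,m)-n$, and likewise for $r_B$. The field is suppressed in this notation.

Our constructions use only the coefficients $0$ and $\pm1$, and we describe them without reference to a field.

\begin{definition}[Check systems]\label{def:system}
An $(n,r,t)$-check system is a family $(S_g)_{g\in[r]}$ of subsets of an $n$-element set $\Omega$ with the following property. For every $\omega^*\in\Omega$ there are pairwise disjoint sets $W_1,\dots,W_t\subseteq[r]$ and signs $\sigma_g\in\{\pm1\}$ such that the integer-valued functions $f_c=\sum_{g\in W_c}\sigma_g\one_{S_g}$ satisfy:
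\begin{itemize}
\item[(C1)] $f_c(\omega^*)=1$ for every $c$;
\item[(C2)] for every $\omega\neq\omega^*$, at most one $c$ has $f_c(\omega)\neq0$.
\end{itemize}
\end{definition}

The restriction of a check system to a subset of $\Omega$ is again a check system.

\begin{lemma}\label{lem:system}
Suppose that an $(n,r,k-1)$-check system exists. Then over every finite field there is a systematic $k$-PIR code of dimension $n$ and redundancy $r$, and there is a code of length $n$ and redundancy at most $r$ with the $(k-1)$-DRGP.
\end{lemma}
\begin{proof}
Store $(x_\omega)_{\omega\in\Omega}$ together with the parity symbols $\pi_g=\sum_{\omega\in S_g}x_\omega$. By (C1), for each $c\in[k-1]$,
\begin{equation}\label{eq:recover}
x_{\omega^*}=\sum_{g\in W_c}\sigma_g\pi_g-\sum_{\omega\neq\omega^*}f_c(\omega)x_\omega .
\end{equation}
By (C2) and the disjointness of the sets $W_c$, these $k-1$ formulas use disjoint sets of symbols. The symbol $x_{\omega^*}$ itself is the $k$-th recovery set. For the second code, take all $\bx\in\F_q^\Omega$ with $\pi_1=\dots=\pi_r=0$, and apply \eqref{eq:recover}.
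\end{proof}

We next give two geometric lemmas. We will also use the following case of Hoeffding's inequality \cite{Hoe63}: if $X$ is a sum of $h$ independent random variables with values in $[0,B^2]$, then
\begin{equation}\label{eq:hoeffding}
\Pr\big(|X-\mathbb{E}X|>h\big)\leq 2e^{-2h/B^4}.
\end{equation}

\begin{lemma}\label{lem:color}
Let $\kappa$ and $h$ be positive integers. Every finite subset of $\Z^h$ can be colored with at most $(3\cdot2^\kappa)^h$ colors so that distinct points $a,a'$ of the same color satisfy $\|a-a'\|^2>\kappa h$.
\end{lemma}
\begin{proof}
The number of $v\in\Z^h$ with $\|v\|^2\leq\kappa h$, including $v=0$, is at most
$$\sum_{v\in\Z^h}2^{\kappa h-\|v\|^2}\leq 2^{\kappa h}\Big(\sum_{j\in\Z}2^{-|j|}\Big)^h=(3\cdot2^\kappa)^h.$$
A greedy coloring therefore suffices.
\end{proof}

We regard $H\subseteq V\times V$ as a bipartite graph between two copies of $V$. A set $M\subseteq H$ is an \emph{induced matching} if $(a,b')\notin H$ for any two distinct pairs $(a,b),(a',b')\in M$. This condition forces $a\neq a'$ and $b\neq b'$. The next lemma is a bipartite form of the geometric construction of Alon, Moitra and Sudakov \cite[Section 2.1]{AMS12}, which has its roots in \cite{Beh46,RS78}. For matchings of bounded size, nearly complete graphs of this kind go back to Frankl and F\"uredi \cite{FF87}. We include the short proof.

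\begin{lemma}\label{lem:AMS}
Let $B\geq2$ and $h\geq1$ be integers, and let $V=\{0,\dots,B-1\}^h$. There is a set $H\subseteq V\times V$ with $|H|\geq(1-2e^{-2h/B^4})|V|^2$ that can be partitioned into at most $(24B)^h$ induced matchings.
\end{lemma}
\begin{proof}
Let $\mu$ be the average of $\|a-b\|^2$ over $V\times V$, and let $H$ consist of the pairs with $\big|\|a-b\|^2-\mu\big|\leq h$. The bound on $|H|$ follows from \eqref{eq:hoeffding}. Color $V$ by Lemma \ref{lem:color} with $\kappa=2$, and partition $H$ according to the sum $a+b$ and the color of $a$. There are at most $(2B)^h12^h$ parts.

Let $(a,b)$ and $(a',b')$ be distinct pairs in one part. Then $a\neq a'$, so $\|a-a'\|^2>2h$. As $a+b=a'+b'$, the vectors $a-b$ and $a'-b'$ have sum $2(a-b')$ and difference $2(a-a')$. The parallelogram law gives
$$\|a-b'\|^2=\tfrac12\|a-b\|^2+\tfrac12\|a'-b'\|^2-\|a-a'\|^2<\mu-h.$$
Hence $(a,b')\notin H$.
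\end{proof}

\section{Lower bounds on the redundancy of PIR codes and BACs}\label{sec:lower}

In this section $r=N-n$, and $Y=\{\by\in\F_q^N:\bG\by=\mathbf 0\}$ is the dual code, which has dimension $r$.

\subsection{Bounds for any number of buckets}

The first part of the next theorem is the bound of \cite{RV16,Woo16}, and the second is the bound of \cite{LW21batch}. We give one proof for both, which also shows that in characteristic two the code need not be systematic.

\begin{theorem}\label{thm:lower}
Let $k\geq3$.
\begin{enumerate}
\item If a $k$-PIR code is systematic, or if $q$ is even, then $n\leq\binom{r+1}{2}$. In particular, $r\geq\sqrt{2n}-\frac12$.
\item If $q$ is even, then a $k$-batch code satisfies $r\geq\sqrt{nt}/e$ for every positive integer $t\leq\min\{k/3,n\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
In the first part put $t=1$. For an $N\times t$ matrix $\bA$, let $\Delta(\bA)$ be the vector of its minors $\det\bA_J$, where $J$ runs over the $t$-element sets of rows. By multilinearity, the vectors $\Delta(\bA)$ for which all columns of $\bA$ lie in $Y$ span a space of dimension at most $d=\binom rt$. Their pairwise coordinatewise products thus span a space $Z$ of dimension at most $\binom{d+1}{2}$.

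Let $I\subseteq[n]$ have size $t$, and request each $x_i$ with $i\in I$ three times. This gives $N\times t$ matrices $\bV_1,\bV_2,\bV_3$ such that each $\bG\bV_j$ has the columns $(\be_i)_{i\in I}$, and each row is nonzero in at most one of the three matrices. The columns of $\bV_1-\bV_2$ and of $\bV_1-\bV_3$ lie in $Y$, and for every $J$,
$$\det(\bV_1-\bV_2)_J\cdot\det(\bV_1-\bV_3)_J=\big(\det(\bV_1)_J\big)^2.$$
Indeed, if $\bV_2$ and $\bV_3$ vanish on the rows in $J$, then the three submatrices coincide. Otherwise $(\bV_1)_J$ and one of the two submatrices on the left have a zero row. So the coordinatewise square $\bw_I$ of $\Delta(\bV_1)$ lies in $Z$.

We claim that the vectors $\bw_I$ can be chosen linearly independent. Suppose first that $q$ is even. For a $t$-element set $I'\subseteq[n]$, the Cauchy--Binet formula shows that $\sum_J\det\bG_{I',J}\det(\bV_1)_J$ equals $1$ if $I'=I$ and $0$ otherwise. Squaring is additive, so the same is true of $\sum_J(\det\bG_{I',J})^2\,\bw_I(J)$, and the claim follows. Suppose next that the code is systematic and $I=\{i\}$. Two of the three recovery sets avoid coordinate $i$, so we may take $\bV_1=\bu_i$, and then $\bw_I=\bu_i$.

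Hence $\binom nt\leq\binom{d+1}{2}$. For $t=1$ this is the first part. In general it gives $(n/t)^t\leq d^2\leq(er/t)^{2t}$, which is the second.
\end{proof}

\subsection{An improved bound for systematic BACs}

A BAC must also serve requests for different symbols of the same bucket. Applying the product argument to these requests gives a stronger bound when the buckets are large.

\begin{theorem}\label{thm:BAC}
Over any finite field, a systematic $(n,N,k,m)$-BAC with $k\geq4$ satisfies $N-n\geq n/\sqrt m$.
\end{theorem}
\begin{proof}
Let $\Pi\subseteq[N]^2$ be the set of ordered pairs of coordinates that lie in a common bucket. Take $i,j\in[n]$, possibly equal, in the same bucket $U$, and request $\ms{i,i,j,j}$. At most one of the four recovery sets meets $U$. So there are vectors $\bv,\bv'$ with $\bG\bv=\be_i$ and $\bG\bv'=\be_j$ such that both vanish on $U$, and at least one of them vanishes on each other bucket.

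The vectors $\by=\bu_i-\bv$ and $\by'=\bu_j-\bv'$ lie in $Y$, and the restriction of $\by\otimes\by'$ to $\Pi$ is the unit vector at $(i,j)$. If the $\ell$-th bucket holds $n_\ell$ of the systematic coordinates, it follows that
$$r^2=\dim(Y\otimes Y)\geq\sum_{\ell=1}^m n_\ell^2\geq\frac{n^2}{m},$$
as required.
\end{proof}

\begin{remark}
For $m=\Theta(\sqrt n)$, Theorem \ref{thm:BAC} gives redundancy $\Omega(n^{3/4})$. For fixed $k\geq4$, the random construction in \cite[Section IV-C]{KWZ24} is therefore optimal among systematic BACs up to a logarithmic factor.
\end{remark}

\section{Constructions of PIR codes and PIR array codes with optimal redundancy}\label{sec:constructions}

The first construction below gives our main theorem. The second combines many copies of it and groups the symbols into few buckets.

\subsection{A construction through induced matchings}

\begin{construction}\label{con:main}
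Let $k\geq3$ and $T\geq2$ be integers, and let $Q\geq k-1$ be a prime power. Put $F=\F_Q$ and $K=\F_{Q^2}$, and fix $\xi\in K\setminus F$. (These fields only label objects and are unrelated to $\F_q$.) Fix a set $C\subseteq F$ of $k-1$ elements, called users, with an arbitrary total order.

Let $|V|\leq Q^4$, and let $H\subseteq V\times V$ be partitioned into at most $Q^4$ induced matchings. Identify $V$ with a subset of $K^2$. Label the matchings by distinct elements of $F^4$, and let $z(a,b)$ be the label of the matching that contains $(a,b)$.
\begin{itemize}
\item Let $\Gamma_0$ be the bipartite graph whose left and right vertices are
$$(a,\gamma,\beta)\in V\times K\times F^4\qquad\text{and}\qquad(b,\alpha)\in V\times(F^3\times F^3),$$
two such vertices being adjacent if and only if $(a,b)\in H$. Each side has $s=|V|Q^6$ vertices.

\item For $a=(a_1,a_2)\in V$ and $\gamma\in K$, put $P_{a,\gamma}(X)=a_1X^2+\gamma X+a_2$. For $c\in C$ and an edge $\omega=(a,\gamma,\beta;b,\alpha)$ of $\Gamma_0$ with $\alpha=(\alpha_0,\alpha_1)$, define
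\begin{equation}\label{eq:label}
\lambda_c(\omega)=\big(P_{a,\gamma}(\xi+c),\ \ z(a,b)+c\beta,\ \ \alpha_0+c\alpha_1\big)\in K\times F^4\times F^3 .
\end{equation}
The $Q^9$ level sets of $\lambda_c$ are called the $c$-cells.

\item Take $T$ disjoint classes of $s$ vertices each, and place a copy of $\Gamma_0$, called a block, between every two classes. Let $\Omega$ be the edge set of the resulting graph.
\end{itemize}
The family consists of the following subsets of $\Omega$: the star of every vertex, that is, the set of all edges incident with it; and the $c$-cells of every block, for every $c\in C$.
\end{construction}

When $|V|$ is close to $Q^4$, a block has about $Q^{10}$ vertices on each side but only $Q^9$ cells per user. This is why almost $Q$ users can be added at negligible cost.

To describe the recovery, fix a requested edge $\omega^*=(a^*,\gamma^*,\beta^*;b^*,\alpha^*)$. All coordinates, and the words left and right, refer to the block of $\omega^*$. Let $S_c$ be the $c$-cell that contains $\omega^*$, let $M$ be the induced matching that contains $(a^*,b^*)$, and put
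$$\Lambda_c=\{\alpha:\ \alpha_0+c\alpha_1=\alpha^*_0+c\alpha^*_1\}.$$
Then $\Lambda_c\cap\Lambda_d=\{\alpha^*\}$ for $c\neq d$. A \emph{collision} is an edge other than $\omega^*$ that lies in at least two of the cells $S_c$.

\begin{lemma}\label{lem:collision}
Let $\omega=(a,\gamma,\beta;b,\alpha)$ be a collision, with $\omega\in S_c\cap S_d$ and $c\neq d$.
\begin{enumerate}
\item We have $\beta=\beta^*$, $\alpha=\alpha^*$ and $(a,b)\in M\setminus\{(a^*,b^*)\}$. No other collision has the same pair $(a,b)$.
\item Let $c'\in C$. An edge $(a,\gamma,\beta;b',\alpha')$ with the same left end as $\omega$ lies in $S_{c'}$ if and only if $c'\in\{c,d\}$, $b'=b$ and $\alpha'\in\Lambda_{c'}$. In particular, $\omega$ lies in exactly two of the cells $S_{c'}$.
\item If $(a',b')$ is the pair of another collision, then the left end of $\omega$ is not adjacent to any right vertex of the form $(b',\alpha')$.
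\end{enumerate}
\end{lemma}
\begin{proof}
The third component of \eqref{eq:label} gives $\alpha\in\Lambda_c\cap\Lambda_d$, so $\alpha=\alpha^*$. The second component, taken for $c$ and for $d$, gives $\beta=\beta^*$ and $z(a,b)=z(a^*,b^*)$. Thus $(a,b)\in M$. If $(a,\gamma)=(a^*,\gamma^*)$, then $b=b^*$ because $M$ is a matching, and so $\omega=\omega^*$, which is excluded. Therefore $P_{a,\gamma}-P_{a^*,\gamma^*}$ is a nonzero polynomial of degree at most two. By the first component it vanishes at $\xi+c$ and $\xi+d$, so
\begin{equation}\label{eq:factor}
P_{a,\gamma}(X)-P_{a^*,\gamma^*}(X)=(a_1-a_1^*)(X-\xi-c)(X-\xi-d),\qquad a_1\neq a_1^* .
\end{equation}
In particular, $a\neq a^*$. Comparing coefficients, we obtain
$$\frac{a_2-a_2^*}{a_1-a_1^*}-\xi^2=(c+d)\xi+cd,\qquad\gamma=\gamma^*-(a_1-a_1^*)(2\xi+c+d).$$
Since $1$ and $\xi$ are linearly independent over $F$, the first identity shows that $a$ determines $c+d$. (This is the argument behind Bose's Sidon sets \cite{Bose42}.) By the second identity, $a$ determines $\gamma$. Hence $(a,b)$ determines the collision, which proves 1).

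For 2), compare the value of $\lambda_{c'}$ on the given edge with its value on $\omega^*$. By \eqref{eq:factor}, the first components agree if and only if $c'\in\{c,d\}$. As $\beta=\beta^*$, the second components agree if and only if $(a,b')\in M$, that is, $b'=b$. The third components agree if and only if $\alpha'\in\Lambda_{c'}$.

For 3), the pairs $(a,b)$ and $(a',b')$ are distinct members of $M$ by 1). Since $M$ is induced, $(a,b')\notin H$.
\end{proof}

\begin{theorem}\label{thm:system}
The family in Construction \ref{con:main} is an $(n,r,k-1)$-check system with
$$n=\binom T2\frac{|H|}{|V|^2}\,s^2,\qquad r=Ts+\binom T2(k-1)Q^9 .$$
\end{theorem}
\begin{proof}
The values of $n$ and $r$ come from counting edges, stars and cells. Fix $\omega^*$ as above. Each collision $(a,\gamma,\beta^*;b,\alpha^*)$ lies in $S_c\cap S_d$ for a unique pair $c<d$. For this collision,
\begin{itemize}
\item assign the left vertex $(a,\gamma,\beta^*)$ to user $d$;
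\item assign the right vertices $(b,\alpha)$ with $\alpha\in\Lambda_c\setminus\{\alpha^*\}$ to user $c$.
\end{itemize}
By Lemma \ref{lem:collision}-1), the collisions give distinct members $(a,b)$ of the matching $M$, all different from $(a^*,b^*)$. So no vertex is assigned twice, and neither end of $\omega^*$ is assigned.

User $c$ takes the cell $S_c$ with sign $+1$, and the stars of the vertices assigned to $c$ with sign $-1$. Different users thus take different members of the family, and
$$f_c(\omega)=\one_{S_c}(\omega)-\#\{\text{ends of $\omega$ assigned to $c$}\}.$$
Condition (C1) holds because the ends of $\omega^*$ are not assigned. To verify (C2), let $\omega\neq\omega^*$.

\emph{Case 1: $\omega$ is not in the block of $\omega^*$.} Then $\omega$ lies in none of the cells $S_c$. At most one of its ends belongs to the two classes of that block, so at most one end is assigned. Hence at most one $f_c(\omega)$ is nonzero.

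In the remaining cases $\omega=(a,\gamma,\beta;b,\alpha)$ is in the block of $\omega^*$.

\emph{Case 2: neither end of $\omega$ is assigned.} Then $f_c(\omega)=\one_{S_c}(\omega)$ for all $c$. The left end of every collision is assigned, so $\omega$ is not a collision and lies in at most one $S_c$.

\emph{Case 3: only the right end is assigned, say to $c$.} Then $\alpha\in\Lambda_c\setminus\{\alpha^*\}$. For $c'\neq c$ we have $\alpha\notin\Lambda_{c'}$, so $\omega\notin S_{c'}$ and $f_{c'}(\omega)=0$.

\emph{Case 4: the left end is assigned.} Then it is the left end of a collision $\bar\omega=(a,\gamma,\beta^*;\bar b,\alpha^*)\in S_c\cap S_d$ with $c<d$, and it is assigned to $d$. By Lemma \ref{lem:collision}-3), the right end of $\omega$ cannot have been assigned on account of any other collision. So it is assigned if and only if $b=\bar b$ and $\alpha\in\Lambda_c\setminus\{\alpha^*\}$, in which case it is assigned to $c$. Lemma \ref{lem:collision}-2) now gives $f_{c'}(\omega)=0$ for $c'\notin\{c,d\}$, and
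$$f_c(\omega)=\one\big[b=\bar b,\ \alpha\in\Lambda_c\big]-\one\big[b=\bar b,\ \alpha\in\Lambda_c\setminus\{\alpha^*\}\big]=\one[\omega=\bar\omega].$$
If $\omega\neq\bar\omega$, only $f_d(\omega)$ can be nonzero. If $\omega=\bar\omega$, then $f_d(\omega)=1-1=0$, and only $f_c(\omega)$ is nonzero.
\end{proof}

Taking $H$ from Lemma \ref{lem:AMS} gives our main result.

\begin{theorem}\label{thm:main}
For every $0<\eps<1/20$ there is $\delta>0$ such that, for all sufficiently large $n$ and all $3\leq k\leq n^{1/20-\eps}$, there is an $(n,r,k-1)$-check system with
$$r\leq\sqrt{2n}+n^{1/2-\delta}.$$
Hence over every finite field there is a systematic $k$-PIR code of dimension $n$ with this redundancy. The code and its recovery sets can be computed deterministically in time polynomial in $n$.
\end{theorem}
\begin{proof}
Put $\tau=\eps/20$ and fix an integer $B\geq24^{1/\tau}$. The implied constants below depend only on $\eps$. Let $Q$ be the power of two with $n^{1/20-\tau}\leq Q<2n^{1/20-\tau}$, and let $h$ be the largest integer with $(24B)^h\leq n^{1/5-4\tau}$. Then $k\leq Q$ and $(24B)^h\leq Q^4$, so the graph $H$ of Lemma \ref{lem:AMS} can be used in Construction \ref{con:main}. Since $h=\Theta(\log n)$, we have $|H|\geq(1-\theta)|V|^2$ with
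$$\theta=2e^{-2h/B^4}=O(n^{-\delta_0})$$
for some $\delta_0=\delta_0(\eps)>0$.

We have $(24B)^h=\Theta(n^{1/5-4\tau})$ and $24^h\leq B^{\tau h}\leq n^\tau$. So $s=B^hQ^6$ satisfies
$$s=\Omega(n^{1/2-11\tau})\qquad\text{and}\qquad s=O(n^{1/2-10\tau}).$$
Choose
$$T=\left\lceil\frac1s\sqrt{\frac{2n}{1-\theta}}\,\right\rceil+1=O(n^{11\tau}).$$
Then $|\Omega|\geq\frac12(T-1)^2(1-\theta)s^2\geq n$, and we restrict the check system of Theorem \ref{thm:system} to any $n$ elements of $\Omega$. The number of stars is
$$Ts\leq\sqrt{\frac{2n}{1-\theta}}+2s=\sqrt{2n}+O\big(n^{1/2-\delta_0}+n^{1/2-10\tau}\big),$$
and the number of cells is at most
$$T^2kQ^9=O\big(n^{22\tau}\cdot n^{1/20-20\tau}\cdot n^{9/20-9\tau}\big)=O(n^{1/2-7\tau}).$$
Any positive $\delta<\min\{\delta_0,7\tau\}$ therefore works, and Lemma \ref{lem:system} gives the code. All the sets involved have size polynomial in $n$, and they are defined by explicit formulas and one greedy coloring.
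\end{proof}

\begin{corollary}\label{cor:main}
Fix $0<\eps<1/20$. As $n\to\infty$, the following hold uniformly for $3\leq k\leq n^{1/20-\eps}$.
\begin{enumerate}
\item If $q$ is even, then $r_P(n,k)=(1+o(1))\sqrt{2n}$ and $r_B(n,k)/r_P(n,k)=\Omega(\sqrt k)$. If $q$ is odd, both statements hold with the minima taken over systematic codes.
\item Over every finite field, the least redundancy of a linear code of length $n$ with the $(k-1)$-DRGP is $(1+o(1))\sqrt{2n}$.
\end{enumerate}
\end{corollary}
\begin{proof}
The upper bounds follow from Theorem \ref{thm:main} and Lemma \ref{lem:system}. The lower bounds in 1) are given by Theorem \ref{thm:lower}, except for batch codes with $q$ odd. There we use \cite[Theorem 1.3]{LW21batch}: over any field, a systematic linear $k$-batch code of length $N$ with $k\geq 3$ has redundancy $\Omega(\sqrt{Nk})$. For 2), a systematic encoding turns a code of length $n$ and redundancy $r$ with the $(k-1)$-DRGP into a $k$-PIR code of dimension $n-r$. Thus $n-r\leq\binom{r+1}{2}$, and $r\geq\sqrt{2n}-\frac32$.
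\end{proof}

\subsection{A construction of PIR array codes through lines}

By \eqref{eq:KWZ}, a PIR array code with $m$ buckets has redundancy at least $(k-1)n/m$. Redundancy $O(\sqrt n)$ thus requires $m=\Omega(\sqrt n)$. For fixed $k$, slightly more buckets are enough.

\begin{theorem}\label{thm:array}
Fix $k\geq3$ and $0<\eps<1/2$. As $n\to\infty$, for all $n^{1/2+\eps}\leq m\leq n$ and over every finite field, there is a systematic $(n,N,k,m)$-PIR array code with $N\leq n+(1+o(1))\sqrt{2n}$. In particular, if $q$ is even, then in this range
$$N_P(n,k,m)=n+(1+o(1))\sqrt{2n}.$$
\end{theorem}

We place copies of one fixed check system on the lines of a vector space. A few directions are omitted, so that many lines can share their buckets. The directions are supplied by the following variant of Lemma \ref{lem:AMS}, which is proved in the appendix.

\begin{lemma}\label{lem:directions}
For every integer $\rho\geq2$ and every $\eps>0$ there is a prime $p>\rho$ with the following property. For every $h\geq1$ there are a set $D_0\subseteq\F_p^h$ with $|D_0|\geq(1-2e^{-2h/p^4})p^h$ and a coloring of $D_0$ with at most $p^{\eps h}$ colors such that
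$$\frac{gy-g'y'}{g-g'}\notin D_0$$
for all distinct $y,y'\in D_0$ of the same color and all distinct $g,g'\in[\rho]$.
\end{lemma}

\begin{construction}\label{con:array}
Let $(S_g)_{g\in[\rho]}$ be an $(n_0,\rho,k-1)$-check system on $\Omega$. Take $p$, $h$ and $D_0$ as in Lemma \ref{lem:directions}, and let $p'>\rho$ be a prime. Put $A=\F_p^h\times\F_{p'}$ and $D=D_0\times\F_{p'}$. Color each element of $D$ by its color in $D_0$ together with its last coordinate.
\begin{itemize}
\item The information symbols are $x_{u,y,\omega}$ for $(u,y,\omega)\in A\times D\times\Omega$.
\item For $(g,v)\in[\rho]\times A$, the parity symbol $\pi_{g,v}$ is the sum of all $x_{u,y,\omega}$ with $u+gy=v$ and $\omega\in S_g$.
\item Two information symbols share a bucket if and only if they have the same $u$, the same $\omega$, and the same color of $y$. Each parity symbol forms a bucket of its own.
\end{itemize}
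\end{construction}

\begin{lemma}\label{lem:array}
In Construction \ref{con:array}, every information symbol has $k$ recovery sets, no two of which meet the same bucket.
\end{lemma}
\begin{proof}
Fix $(u^*,y^*,\omega^*)$, and take $W_c$, $\sigma_g$ and $f_c$ for $\omega^*$ from Definition \ref{def:system}. For $c\in[k-1]$, consider the sum $\sum_{g\in W_c}\sigma_g\pi_{g,u^*+gy^*}$. The coefficient of $x_{u^*,y^*,\omega}$ in it is $f_c(\omega)$. For $(u,y)\neq(u^*,y^*)$, the equation
\begin{equation}\label{eq:line}
u+gy=u^*+gy^*
\end{equation}
holds for at most one $g\in[\rho]$, since every nonzero integer of absolute value at most $\rho$ is invertible modulo $p$ and $p'$. So $x_{u,y,\omega}$ occurs in at most one of the $k-1$ sums. As in Lemma \ref{lem:system}, these sums and the requested symbol itself give $k$ disjoint recovery sets.

It remains to show that the union of these sets contains at most one symbol of each bucket. Every information symbol in the union satisfies \eqref{eq:line} for some $g$. Suppose that the union contains two symbols $x_{u,y,\omega}$ and $x_{u,y',\omega}$ of one bucket. Then $g(y-y^*)=u^*-u=g'(y'-y^*)$ for some $g,g'\in[\rho]$. As $y\neq y'$, we have $g\neq g'$, and so $y^*=(gy-g'y')/(g-g')$. Since $y$ and $y'$ have the same color, their projections to $D_0$ are distinct and have the same color. The projection of $y^*$ also lies in $D_0$, which contradicts Lemma \ref{lem:directions}.
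\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:array}]
Let $\zeta>0$. By Theorem \ref{thm:main}, we can fix an $(n_0,\rho,k-1)$-check system with $\rho\leq(1+\zeta)\sqrt{2n_0}$. Fix $p$ by Lemma \ref{lem:directions}. For large $n$, let $h$ be the largest integer with $p^h\leq\sqrt n/\log n$, and put $\theta=2e^{-2h/p^4}=o(1)$. Let $p'$ be the smallest prime with
$$p'\geq p^{-h}\sqrt{\frac{n}{(1-\theta)n_0}} .$$
The right-hand side is $\Theta(\log n)$. So $p'>\rho$ for large $n$, and the prime number theorem gives $|A|=p^hp'=(1+o(1))\sqrt{n/n_0}$.

Construction \ref{con:array} then has at least $(1-\theta)n_0|A|^2\geq n$ information symbols, and its redundancy is $\rho|A|\leq(1+\zeta+o(1))\sqrt{2n}$. The number of buckets is at most
$$n_0|A|\,p^{\eps h}p'+\rho|A|=O\big(n^{1/2+\eps/2}\log n\big),$$
which is less than $m$ for large $n$. Set the surplus information symbols to zero and delete them, discard empty buckets, and split buckets until there are exactly $m$. By Lemma \ref{lem:array}, the result is a PIR array code. Since $\zeta$ was arbitrary, the upper bound follows. The lower bound for even $q$ is Theorem \ref{thm:lower}.
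\end{proof}

\begin{remark}
For fixed $k\geq4$ and $m=\lceil n^{1/2+\eps}\rceil$, the least redundancy of a systematic PIR array code is $(1+o(1))\sqrt{2n}$. By Theorem \ref{thm:BAC}, that of a systematic BAC is $\Omega(n^{3/4-\eps/2})$.
\end{remark}

\section{Conclusion and further research}\label{sec:conclusion}

We have determined the optimal redundancy of linear $k$-PIR codes up to a factor $1+o(1)$ for all $3\leq k\leq n^{1/20-\eps}$, among all codes in characteristic two and among systematic codes over any finite field. To first order, polynomially many disjoint recovery sets cost no more than three. For fixed $k$, the same is true of PIR array codes with at least $n^{1/2+\eps}$ buckets. The following questions remain open.

\begin{enumerate}
\item How large can $k$ be while the redundancy stays $O(\sqrt n)$? We have no reason to believe that the exponent $1/20$ is optimal. The bound $r_P(n,k)\geq k-1$ shows that it cannot exceed $1/2$.
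\item What is the order of $r_P(n,k)-\sqrt{2n}$? The constant $\delta$ in Theorem \ref{thm:main} is very small, so our bound improves on the known codes only for very large $n$. A version for moderate lengths would be of practical interest.
\item Theorem \ref{thm:array} is proved only for fixed $k$. How many buckets are needed for redundancy $(1+o(1))\sqrt{2n}$ when $k$ grows with $n$?
\item Does the bound $r\geq(1-o(1))\sqrt{2n}$ hold for non-systematic $3$-PIR codes in odd characteristic? For non-systematic codes, the proof of Theorem \ref{thm:lower} uses the additivity of squaring.
\end{enumerate}

\appendices

\section{Proof of Lemma \ref{lem:directions}}

\begin{proof}
Identify $\F_p$ with $\{0,\dots,p-1\}\subseteq\Z$. Let $\mu$ be the average of $\|y\|^2$ over $\{0,\dots,p-1\}^h$, and let $D_0$ consist of the vectors with $\big|\|y\|^2-\mu\big|\leq h$. The bound on $|D_0|$ follows from \eqref{eq:hoeffding}.

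Put $\phi(0)=-1$ and $\phi(j)=\lfloor\log_{1+1/\rho}j\rfloor$ for $j\geq1$. If $\phi(j)=\phi(j')$, then $\rho|j-j'|\leq j'$. For $0\leq j\leq p-1$, define
$$\psi(j)=\big(j\bmod\rho!,\ \phi(j),\ \phi(p-1-j)\big).$$
This function takes $O_\rho(\log^2p)$ values. Color $y\in D_0$ by $(\psi(y_1),\dots,\psi(y_h))$, together with its color from Lemma \ref{lem:color} for $\kappa=3\rho^3$. The number of colors is $\big(O_\rho(\log^2p)\big)^h$. This is at most $p^{\eps h}$ for all $h$ once $p$ is large enough in terms of $\rho$ and $\eps$.

Let $y\neq y'$ have the same color, and let $g\neq g'$ be in $[\rho]$. Consider the rational number $\nu=g/(g-g')$. Both $|\nu|$ and $|1-\nu|$ lie between $1/\rho$ and $\rho$. The vector
$$w=y'+\nu(y-y')$$
has integer entries, because $g-g'$ divides $\rho!$ and $y\equiv y'\pmod{\rho!}$. Moreover, for every coordinate $l$,
$$|w_l-y'_l|\leq\rho\,|y_l-y'_l|\leq\min\{y'_l,\ p-1-y'_l\}.$$
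Hence $w\in\{0,\dots,p-1\}^h$. Since $(g-g')w=gy-g'y'$ over $\Z$, the vector $w$ is the representative of $(gy-g'y')/(g-g')\in\F_p^h$.

Suppose that $w\in D_0$. The identity
$$\nu(1-\nu)\|y-y'\|^2=\nu\big(\|y\|^2-\mu\big)+(1-\nu)\big(\|y'\|^2-\mu\big)-\big(\|w\|^2-\mu\big)$$
then gives $\|y-y'\|^2\leq\rho^2(2\rho+1)h\leq3\rho^3h$. This contradicts the choice of the coloring, so $w\notin D_0$.
\end{proof}

\end{document}
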